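\documentclass[11pt,a4paper,reqno]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\vs}{\varsigma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}
\begin{center}
{\LARGE\bf Gromov-Witten invariants of target curves\\[4pt]
via one-point interpolation on the cap.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.7cm}

\begin{abstract}
We give a short proof that the potential of a target curve, with descendants of the
K\"ahler class and at all genera, solves the Schr\"odinger equations of the quantum
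dispersionless KdV hierarchy, and we diagonalize these equations. The algebra reduces to
one partial fraction expansion. The geometry reduces to a rational function of one
variable, which is read off at the positive integers and then evaluated at zero. Rossi's
formulas for $\PP$ follow.
\end{abstract}

\section*{Introduction}

Symplectic Field Theory \cite{EGH} computes the Gromov-Witten potential of a Riemann
surface by cutting it along circles. The descendants of the K\"ahler class then act as
commuting operators on the Fock space of the circle. Eliashberg \cite{E} described these
operators by a generating function $\mathcal H(z)$ which quantizes the dispersionless KdV
hierarchy. Rossi \cite[Theorem 5.3]{R} showed that $\mathcal H(z)$ becomes diagonal in
fermionic variables. He concluded that it generates the one-point invariants of the
cylinder, and solved the resulting Schr\"odinger equations for the cap and for $\PP$ in
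low degree \cite[Theorems 6.1, 6.2]{R}. Dubrovin \cite{D} wrote the solution in all
degrees in terms of Schur polynomials.

In those papers the diagonalization rests on the vertex operator formula for free
fermions, and the link with geometry is checked against the Gromov-Witten/Hurwitz
correspondence of Okounkov and Pandharipande. The latter is the long part of the argument.
In \cite{OP2} the ELSV formula is continued from integer to complex arguments in $n$
variables at once. This involves products of operators given by infinite sums, whose
convergence and commutation relations must be established. The outcome is the absolute
theory of $\PP$, from which \cite{OP1} recovers the other targets by means of shifted
symmetric functions. The other approaches known to us also need substantial input. The
recursion of \cite{BSSZ} for double ramification cycles does not apply to a marked point of
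multiplicity zero, which is the case needed here; one can reach that case through the
polynomiality of the cycle \cite{S}, itself a deep result. The derivation in \cite{KW}
starts from Johnson's operator formula for orbifold lines, and \cite{NSS} proceeds by
wall-crossing to admissible covers.

\vspace{0.5cm}

Here we prove both the diagonalization (Theorem \ref{diag}) and the Schr\"odinger
equations with their solution, for every target curve and every degree (Theorem
\ref{main}). The point is to cut the target \emph{before} doing any interpolation. Only
one marked point on the cap is then left. Its equivariant generating series has
coefficients that are visibly rational in the descendant variable $w$. At a positive
integer $w=m$ the marked point acts as $\partial/\partial p_m$, and the series becomes the
$m$-th Fourier mode of Eliashberg's density applied to $\e^{p_1}$. At $w=0$ it gives the
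invariants we want, and the mode becomes the Hamiltonian. We need no fermions, no products
of operator series, no shifted symmetric functions and no value of any Hodge integral. The
geometric inputs are the standard degeneration and localization formulas recalled in
Section \ref{prel}; they supply the value of no descendant invariant.

The formulas we obtain are known, and so are several ingredients. The idea of
interpolating from positive integers and the conjugation formula (\ref{conj}) come from
\cite[Section 2]{OP2}. Splitting off caps is used in \cite[Section 1]{OP1}. Localization on
the cap is used in \cite{OP3}, where (\ref{interp}) is a special case of an operator formula
deduced from \cite{OP2}. The partial fraction argument adapts the $q=t$ case of
a computation with Macdonald's operator \cite[VI.4]{M}, \cite{GH}. Our contribution is
the observation that these pieces give a complete proof with a single marked point, so that
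the $n$-point operator theory can be dropped.

\section{Relative Gromov-Witten preliminaries}\label{prel}

We define the potentials of surfaces with cylindrical ends by algebraic relative invariants,
with which they are compared in \cite{R}. Let $\Sigma$ be a smooth projective curve of genus
$h$ with $b\geq0$ distinguished points, and let $\eta=(\eta^1,\dots,\eta^b)$ be partitions of
$d$. Let $\Mb_{g,n}(\Sigma,\eta)$ be the space of $n$-pointed relative stable maps of degree
$d$ with these unordered profiles \cite{Li}. Domains may be disconnected, and $g\in\mathbb Z$
is their arithmetic genus. The virtual dimension is $r+n$, where
\begin{equation}\label{dim}
r=2g-2+d(2-2h-b)+\sum_j\ell(\eta^j)
\end{equation}
is the number of free branch points. If $\omega$ is the class of a point, put
$$\langle\tau_{k_1}\cdots\tau_{k_n}|\,\eta\rangle_d^\Sigma
=\int_{[\Mb_{g,n}(\Sigma,\eta)]^\vir}\prod_i\psi_i^{k_i}\,\ev_i^*\omega ,$$
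the genus being fixed by $r=\sum k_i$. With one set of variables
$p^j=(p^j_1,p^j_2,\dots)$ for each end, and $p_\mu=\prod p_{\mu_i}$, the descendant potential
$\mathfrak F$ is given by
$$\e^{\mathfrak F}=\sum_{d,n,k_i,\eta}\hbar^{g-1}Q^d\,\frac{t_{k_1}\cdots t_{k_n}}{n!}\,
\langle\tau_{k_1}\cdots\tau_{k_n}|\,\eta\rangle_d^\Sigma\ \prod_jp^j_{\eta^j}.$$
Our $t_k$ is the variable $s_{2,k}$ of \cite{R}, and we write $\epsilon=\sqrt\hbar$. The
\emph{cap} is $\PP$ relative to $\infty$, and the \emph{cylinder} is $\PP$ relative to $0$ and
$\infty$.

Let $\zz(\mu)=|\mathrm{Aut}\,\mu|\prod\mu_i$. The Schur polynomials
$s_\lambda=\sum_\mu\chi^\lambda_\mu\,p_\mu/\zz(\mu)$ are orthonormal for the product
$(p_\mu,p_\nu)=\zz(\mu)\delta_{\mu\nu}$, and $\e^{p_1}=\sum_\lambda D_\lambda s_\lambda$ with
$D_\lambda=\dim\lambda/|\lambda|!$. Invariants without marked points are Hurwitz numbers, so
Burnside's character formula (see \cite[Section 0.3]{OP1}) reads
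\begin{equation}\label{burnside}
\sum_\eta\langle\ |\,\eta\rangle^\Sigma_d\ \prod_jp^j_{\eta^j}
=\sum_{|\lambda|=d}D_\lambda^{2-2h-b}\prod_js_\lambda(p^j).
\end{equation}
Let $H_a(\nu,\mu)$ be the Hurwitz number of possibly disconnected covers of $\PP$ with profiles
$\nu$, $\mu$ and $a$ further simple branch points. Multiplying a permutation by a transposition
cuts a cycle or joins two, whence \cite{GJ}, with $\partial_k=\partial/\partial p_k$,
\begin{equation}\label{cutjoin}
\zz(\nu)\sum_\mu H_a(\nu,\mu)\,p_\mu=W^ap_\nu,\qquad
W=\frac12\sum_{i,j\geq1}\big((i+j)p_ip_j\partial_{i+j}+ij\,p_{i+j}\partial_i\partial_j\big).
\end{equation}

The first result we quote is the degeneration formula, in the case where a cap carrying one
marked point splits off.

\begin{thm}[\cite{Li}]\label{degen}
$$\langle\tau_{k_1}\cdots\tau_{k_n}\tau_k|\,\eta\rangle^\Sigma_d
=\sum_{|\mu|=d}\langle\tau_{k_1}\cdots\tau_{k_n}|\,\eta,\mu\rangle^\Sigma_d\ \zz(\mu)\,
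\langle\tau_k|\,\mu\rangle^{\PP}_d .$$
\end{thm}

The second is the localization formula for the cap. Let $\mathbb C^*$ act on $\PP$ with tangent
weight $t$ at $0$, let $[0]$ be the equivariant class of that point, and set $t=1$ after
integrating. A fixed map consists of \emph{vertices} (curves or points over $0$), \emph{edges}
(totally ramified covers of $\PP$, whose degrees form a partition $\nu$), and possibly a rubber
map over $\infty$ with profiles $\nu,\mu$ and $a\geq1$ free branch points. If there is no
rubber, then $\nu=\mu$. Define the symmetric polynomials
$$I_g(w_1,\dots,w_n)=\int_{\Mb_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}
{\prod_i(1-w_i\psi_i)} ,$$
which vanish for $n=0$. In the unstable cases put $I_0(w)=w^{-2}$ and
$I_0(w_1,w_2)=(w_1+w_2)^{-1}$.

\begin{thm}[\cite{GV}; for the rubber integral, {\cite[Section 5]{LLZ}}]\label{loc}
The equivariant integrals of $1$ over $[\Mb_{g,0}(\PP,\mu)]^\vir$ and of
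$\ev^*[0]/(1-w\psi)$ over $[\Mb_{g,1}(\PP,\mu)]^\vir$ are sums over the fixed loci, with the
marked point lying over $0$. A locus contributes the inverse order of the symmetry group of its
decorated graph of vertices and edges, multiplied by:
\begin{itemize}
\item[a)] $m^m/m!$ for each edge of degree $m$;
\item[b)] $I_{g'}(m_1,\dots,m_\ell)$ for each vertex of genus $g'$ with edges of degrees
$m_1,\dots,m_\ell$, or $I_{g'}(w,m_1,\dots,m_\ell)$ if the vertex carries the marked point;
\item[c)] for the rubber, if present, with $\Psi$ the cotangent class of the target at the node,
$$\zz(\nu)\int_{[\Mb^\sim(\nu,\mu)]^\vir}\frac1{-1-\Psi}=\frac{(-1)^a}{a!}\,\zz(\nu)H_a(\nu,\mu).$$
\end{itemize}
An isolated marked vertex of genus $0$ is unstable and does not occur.
\end{thm}

The evaluation in c) comes from the branch map. It has degree $H_a(\nu,\mu)$, and its target is
the quotient by $S_a$ of the Losev-Manin space, on which $\int\Psi^{a-1}=1$.

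\section{Bosonic calculus}

Put $\vs(z)=\e^{z/2}-\e^{-z/2}$ and $\cS(z)=\vs(z)/z$. Let
$u(x)=\sum_{k\geq1}(p_k\e^{\ii kx}+q_k\e^{-\ii kx})$ with $q_k=k\hbar\,\partial_k$. Eliashberg's
Hamiltonians $\mathbf H_k$ are defined by
\begin{equation}\label{eliashberg}
\mathcal H(z)=\frac1{\cS(\epsilon z)}\int_0^{2\pi}:\e^{z\cS(\ii\epsilon z\partial_x)u(x)}:
\frac{\mathrm dx}{2\pi}=\hbar\sum_{k\geq-2}\mathbf H_k\,z^{k+2},
\end{equation}
where normal ordering means that derivatives act first. Consider the Fourier modes
\begin{equation}\label{vertex}
\sum_{m\in\mathbb Z}X_m(z)\,\xi^m=
\exp\Big(\sum_{k\geq1}\frac{\vs(kz)}k\,p_k\,\xi^{-k}\Big)
\exp\Big(\sum_{k\geq1}\vs(kz)\,\xi^k\,\partial_k\Big).
\end{equation}
The operator $X_m$ lowers degree by $m$, where $\deg p_k=k$, so it acts on formal series. Taking
$\xi=\e^{-\ii x}$ shows that $\mathcal H(z)$ is $X_0(\epsilon z)/\cS(\epsilon z)$ written in the
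variables $p/\epsilon$. Expanding (\ref{vertex}) in $z$ we also find
\begin{equation}\label{taylor}
[z^3]\,X_0(z)=W,\qquad X_m(z)=z\,m\partial_m+O(z^2)\quad(m\geq1).
\end{equation}

We compute $X_m$ on Schur polynomials for all $m\geq0$ at once. Take variables $y_1,\dots,y_N$
and set
$$\Omega=\exp\sum_{k\geq1}\frac{p_k}k(y_1^k+\dots+y_N^k),\qquad\Delta=\prod_{i<j}(y_i-y_j).$$
For $\alpha\in\mathbb Z^N$ let $s_\alpha$ be the coefficient of $\prod_jy_j^{\alpha_j+N-j}$ in
$\Delta\Omega$. When $\alpha$ is a partition this is the Schur polynomial, by Frobenius' formula
\cite[I.7]{M}. By antisymmetry every nonzero $s_\alpha$ equals $\pm s_\lambda$, where the numbers
$\lambda_j-j$ are a rearrangement of the $\alpha_j-j$.

Let $T_j$ be the substitution $y_j\mapsto\e^zy_j$. The second exponential in (\ref{vertex})
multiplies $\Omega$ by
$$\prod_{j=1}^N\frac{1-\e^{-z/2}\xi y_j}{1-\e^{z/2}\xi y_j}
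=\e^{-Nz}+\vs(z)\,\e^{(\frac12-N)z}\sum_{j=1}^N\frac{T_j\Delta/\Delta}{1-\e^{z/2}\xi y_j}\,;$$
the two sides have the same residues in $\xi$ and the same value at infinity. The first exponential
is a power series $G(\xi^{-1})$ with $G(0)=1$ and $G(\e^{z/2}y_j)=T_j\Omega/\Omega$. For $m\geq0$
the coefficient of $\xi^m$ in $G(\xi^{-1})/(1-c\,\xi)$ is $c^mG(c)$. Therefore
$$X_m(z)\,\Delta\Omega=\delta_{m,0}\,\e^{-Nz}\Delta\Omega
+\vs(z)\,\e^{(\frac12-N+\frac m2)z}\sum_{j=1}^Ny_j^m\,T_j(\Delta\Omega).$$
Let $\lambda$ have at most $N$ parts, put $l_j=\lambda_j-j+\frac12$, and let $\mathbf 1_j$ be the
$j$-th unit vector. The coefficient of $\prod_jy_j^{\lambda_j+N-j}$ in the last identity is
\begin{equation}\label{action}
X_m(z)\,s_\lambda=\delta_{m,0}\,\e^{-Nz}s_\lambda
+\vs(z)\sum_{j=1}^N\e^{z(l_j-m/2)}\,s_{\lambda-m\mathbf 1_j}.
\end{equation}

Take first $m=0$. Since $\e^{-Nz}=1-\vs(z)\sum_{j\leq N}\e^{z(-j+1/2)}$, we obtain
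$X_0(z)s_\lambda=\vs(z)\,\mathbf e_\lambda(z)\,s_\lambda$, where
$$\mathbf e_\lambda(z)=\frac1{\vs(z)}+\sum_{j\geq1}\big(\e^{zl_j}-\e^{z(-j+\frac12)}\big)
=\frac1z+\sum_{k\geq0}E_k(\lambda)\,z^{k+1},$$
$$(k+1)!\,E_k(\lambda)=\sum_{j\geq1}\big(l_j^{k+1}-(-j+\tfrac12)^{k+1}\big)
+(1-2^{-k-1})\,\zeta(-k-1).$$
We have proved

\begin{thm}\label{diag}
For every partition $\lambda$ and every $k\geq0$,
$$\mathcal H(z)\,s_\lambda(p/\epsilon)=\epsilon z\,\mathbf e_\lambda(\epsilon z)\,s_\lambda(p/\epsilon),
\qquad\mathbf H_k\,s_\lambda(p/\epsilon)=\epsilon^kE_k(\lambda)\,s_\lambda(p/\epsilon).$$
In particular the Hamiltonians commute.
\end{thm}

\begin{rem}
This is \cite[Theorem 5.3]{R} written in a basis. The isomorphism $\Phi$ used there sends the
fermionic monomial with occupied levels $l_1,l_2,\dots$ to a multiple of the Jacobi-Trudi
determinant $s_\lambda(p/\epsilon)$ (see \cite[Section 2]{D}). The operator $\mathcal E_0(z)$
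multiplies that monomial by $\mathbf e_\lambda(\epsilon z)$, by its definition. So Theorem
\ref{diag} says that $\Phi^{-1}\mathcal H(z)\Phi=\sqrt\hbar\,z\,\mathcal E_0(z)$.
\end{rem}

Now take $m\geq1$. By (\ref{taylor}) and (\ref{action}) we have
$m\partial_ms_\lambda=\sum_js_{\lambda-m\mathbf 1_j}$ and $Ws_\lambda=E_1(\lambda)s_\lambda$. For
fixed $N$, the eigenvalue $E_1(\lambda)$ is $\frac12\sum_{j\leq N}l_j^2$ plus a constant. This is
symmetric in the $l_j$, so passing from $s_\lambda$ to a nonzero $s_{\lambda-m\mathbf 1_j}$ lowers it
by $m(l_j-m/2)$. Comparison with (\ref{action}) at $z=mv$ gives
\begin{equation}\label{conj}
\e^{-vW}\,m\partial_m\,\e^{vW}=\frac{X_m(mv)}{\vs(mv)} .
\end{equation}

Finally, the second exponential in (\ref{vertex}) multiplies $\e^{p_1}$ by $\e^{\vs(z)\xi}$. Expanding
the first one, we get for all $m\geq0$
\begin{equation}\label{oncap}
X_m(z)\,\e^{p_1}=\e^{p_1}\sum_\mu\frac{\vs(z)^{m+|\mu|}}{(m+|\mu|)!}\,
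\frac{p_\mu}{\zz(\mu)}\prod_i\vs(\mu_iz).
\end{equation}

\section{One-point potential of the cap}

For the cap, $r=2g-2+|\mu|+\ell(\mu)$. With at most one marked point no rational connected component
can be contracted, so $r\geq0$. We record $r$ by a variable $v$ and study the equivariant series
\begin{equation}\label{defC}
C(v,w)=\frac{\e^{p_1}}{v^2w^2}+\sum_{g,\mu}v^r\,p_\mu
\int_{[\Mb_{g,1}(\PP,\mu)]^\vir}\frac{\ev^*[0]}{1-w\psi}\,.
\end{equation}
Put $P_m=\frac{m^m}{m!}v^{m+1}p_m$ and collect the unmarked and the marked vertices in
\begin{align*}
V&=\sum_{g\geq0,\ \ell\geq1}\frac{v^{2g-2}}{\ell!}\sum_{m_1,\dots,m_\ell\geq1}
I_g(m_1,\dots,m_\ell)\,P_{m_1}\cdots P_{m_\ell},\\
U(w)&=\sum_{g\geq0,\ \ell\geq0}\frac{v^{2g-2}}{\ell!}\sum_{m_1,\dots,m_\ell\geq1}
I_g(w,m_1,\dots,m_\ell)\,P_{m_1}\cdots P_{m_\ell}.
\end{align*}
Apply Theorem \ref{loc}. The graphs sum to $\e^V$ without a marked point, and to
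$(U(w)-v^{-2}w^{-2})\e^V$ with one. The rubber adds $a$ to $r$, and by (\ref{cutjoin}) it acts on these
sums as $\e^{-vW}$.

The equivariant integral of $1$ vanishes in positive virtual dimension, and for $r=0$ it is given by
(\ref{burnside}). Hence the unmarked series is $\e^{p_1}$, and we obtain
\begin{equation}\label{two}
\e^{p_1}=\e^{-vW}\e^V,\qquad C(v,w)=\e^{-vW}\big(U(w)\,\e^V\big).
\end{equation}
The first identity is the ELSV formula. The first term of (\ref{defC}) accounts for the unstable
vertex in the second. Only finitely many $I_g$ enter the coefficient of a given $v^rp_\mu$ in
$C(v,w)$. That coefficient is therefore (the expansion at $w=0$ of) a \emph{rational function} of $w$,
with no poles outside $\{0,-1,\dots,-|\mu|\}$.

Let $m$ be a positive integer. The $I_g$ are symmetric, so $U(m)=\partial V/\partial P_m$. Using both
identities (\ref{two}) and then (\ref{conj}), we find
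$$C(v,m)=\frac{m!}{m^mv^{m+1}}\,\e^{-vW}\partial_m\,\e^{vW}\e^{p_1}
=\frac{m!}{(mv)^{m+1}\,\vs(mv)}\,X_m(mv)\,\e^{p_1}.$$
By (\ref{oncap}), this says that
\begin{equation}\label{interp}
C\Big(\frac zw,w\Big)=\frac{\cS(z)^w\,\e^{p_1}}{z\,\vs(z)}\sum_\mu
\frac{\vs(z)^{|\mu|}}{(w+1)\cdots(w+|\mu|)}\,\frac{p_\mu}{\zz(\mu)}\prod_i\vs(\mu_iz)
\end{equation}
for $w=1,2,3,\dots$. The Taylor coefficients of $\cS(z)^w=\e^{w\log\cS(z)}$ are polynomials in $w$. So
on both sides of (\ref{interp}) the coefficient of each $z^rp_\mu$ is rational in $w$, and
(\ref{interp}) holds identically.

Now set $w=0$. The moduli spaces are proper, so the equivariant integral of $\psi^k\ev^*[0]$ vanishes
for $k<r$ and is the ordinary invariant $\langle\tau_r|\,\mu\rangle$ for $k=r$. Thus the left side of
(\ref{interp}) is regular at $w=0$. The value of the right side is given by the case $m=0$ of
(\ref{oncap}), and we get
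$$\frac{\e^{p_1}}{z^2}+\sum_{k\geq0}\sum_\mu z^k\,\langle\tau_k|\,\mu\rangle^{\PP}_{|\mu|}\,p_\mu
=\frac{X_0(z)\,\e^{p_1}}{z\,\vs(z)}=\frac1z\sum_\lambda D_\lambda\,\mathbf e_\lambda(z)\,s_\lambda .$$
The coefficient of $z^k$ gives

\begin{thm}\label{cap}
For all $k,d\geq0$,
$$\sum_{|\mu|=d}\langle\tau_k|\,\mu\rangle^{\PP}_d\,p_\mu=\sum_{|\lambda|=d}D_\lambda\,E_k(\lambda)\,s_\lambda .$$
\end{thm}

\section{Descendant potential of target curves and Schr\"odinger equations}

We claim that, for every $\Sigma$, $b$ and $n$,
\begin{equation}\label{npoint}
\sum_\eta\langle\tau_{k_1}\cdots\tau_{k_n}|\,\eta\rangle^\Sigma_d\ \prod_jp^j_{\eta^j}
=\sum_{|\lambda|=d}D_\lambda^{2-2h-b}\prod_iE_{k_i}(\lambda)\prod_js_\lambda(p^j).
\end{equation}
For $n=0$ this is (\ref{burnside}). By Theorem \ref{degen}, an insertion $\tau_k$ is added by opening
one more end and taking the scalar product there with the series of Theorem \ref{cap}. The new end
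multiplies the term indexed by $\lambda$ by $D_\lambda^{-1}s_\lambda$. By orthonormality, the scalar
product turns this factor into $E_k(\lambda)$. So (\ref{npoint}) follows by induction on $n$.

By (\ref{dim}) we have $\hbar^{g-1}=\epsilon^{\sum k_i-d(2-2h-b)-\sum\ell(\eta^j)}$. Insert this
weight in (\ref{npoint}), sum over all insertions, and apply Theorem \ref{diag}. The result is

\begin{thm}\label{main}
The descendant potential of a curve of genus $h$ with $b$ ends is given by
\begin{equation}\label{solution}
\e^{\mathfrak F}=\sum_\lambda Q^{|\lambda|}\Big(\frac{D_\lambda}{\epsilon^{|\lambda|}}\Big)^{2-2h-b}
\exp\Big(\sum_{k\geq0}t_k\,\epsilon^kE_k(\lambda)\Big)\prod_{j=1}^bs_\lambda(p^j/\epsilon).
\end{equation}
If $b\geq1$, it satisfies the Schr\"odinger equations
$$\frac{\partial}{\partial t_k}\,\e^{\mathfrak F}=\mathbf H_k\,\e^{\mathfrak F},\qquad k\geq0,$$
where the Hamiltonians (\ref{eliashberg}) act on the variables of any one end.
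\end{thm}

For the cylinder, put $Q=1$ and call the two sets of variables $p$ and $q$. At $t=0$ the series
(\ref{solution}) is $\exp\sum_kp_kq_k/(k\hbar)$, on which $k\hbar\,\partial_k$ acts as multiplication by
$q_k$. Hence $\partial\mathfrak F/\partial t_k|_{t=0}$ is the normally ordered symbol of $\mathbf H_k$.
In other words, $\mathcal H(z)$ is the generating function of the connected one-point invariants of the
cylinder.

\begin{rem}
The dependence on the coefficient $u_0$ of the unit class is fixed by the string equation (see
\cite{OP3}). It replaces $t_j$ by $\sum_{k\geq j}t_ku_0^{k-j}/(k-j)!$ and adds
$\hbar^{-1}\sum_kt_ku_0^{k+2}/(k+2)!$ to $\mathfrak F$. This amounts to multiplying $\mathcal H(z)$ by
$\e^{u_0z}$, that is, to adding the zero mode $u_0$ to $u(x)$.
\end{rem}

\section{Potentials of $E$ and $\PP$}

For a closed curve, Theorem \ref{main} also gives the potential without descendants on all of
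$H^\bullet(\Sigma)$. Connected maps with $(g,d)\neq(0,0)$ have $r\geq0$, so primary insertions can fill
the dimension $r+n$ only if all of them are multiples of $\omega$. The potential at a class $\gamma$ is
therefore $\frac1{6\hbar}\int_\Sigma\gamma^3$ plus $\mathfrak F$ at $t_0=\int_\Sigma\gamma$,
$t_{k>0}=0$. For an elliptic curve $E$, since $E_0(\lambda)=|\lambda|-\frac1{24}$, we recover the
formula of \cite[Section 3]{R}:
$$\mathcal F_E=\frac1{6\hbar}\int_E\gamma^3-\frac{t_0}{24}-\sum_{k\geq1}\log\big(1-Q^k\e^{kt_0}\big).$$

We turn to the descendant potentials $\sum_d\mathfrak F_{\mathrm{cap},d}\,Q^d$ of the cap and
$\sum_d\mathcal F_{\PP,d}\,Q^d$ of $\PP$. Put
$A_\lambda=\sum_kt_k\,\epsilon^k(E_k(\lambda)-E_k(\emptyset))$ and take the logarithm of
(\ref{solution}).

\medskip\noindent
\textsc{degree} $0$: only the empty partition contributes, so
$$\mathfrak F_{\mathrm{cap},0}=\mathcal F_{\PP,0}
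=\sum_kt_k\,\frac{\hbar^{k/2}}{(k+1)!}\,(1-2^{-k-1})\,\zeta(-k-1).$$

\noindent
\textsc{degree} $1$: here $D_{(1)}=1$, $s_{(1)}=p_1$ and
$A_{(1)}=\sum_nt_{2n}\,\hbar^n/(2^{2n}(2n+1)!)$.

\medskip\noindent
\textsc{degree} $2$: both partitions have $D_\lambda=\frac12$, their Schur polynomials are
$\frac12(p_1^2\pm p_2)$, and
$$A_{(2)}=\sum_kt_k\,\hbar^{k/2}\,\frac{(\frac32)^{k+1}-(-\frac12)^{k+1}}{(k+1)!},\qquad
A_{(1,1)}=\sum_kt_k\,\hbar^{k/2}\,\frac{(\frac12)^{k+1}-(-\frac32)^{k+1}}{(k+1)!}.$$
We arrive at

\begin{thm}
\begin{gather*}
\mathfrak F_{\mathrm{cap},1}=\frac1\hbar\,\e^{A_{(1)}}p_1,\qquad
\mathcal F_{\PP,1}=\frac1\hbar\,\e^{A_{(1)}},\\
\mathfrak F_{\mathrm{cap},2}=\frac1{4\hbar^2}\Big[\e^{A_{(2)}}(p_1^2+\epsilon p_2)
+\e^{A_{(1,1)}}(p_1^2-\epsilon p_2)-2\,\e^{2A_{(1)}}p_1^2\Big],\\
\mathcal F_{\PP,2}=\frac1{4\hbar^2}\Big[\e^{A_{(2)}}+\e^{A_{(1,1)}}-2\,\e^{2A_{(1)}}\Big].
\end{gather*}
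\end{thm}

The first line is \cite[Theorem 6.1]{R}. The last is \cite[Theorem 6.2]{R} with some signs and powers of
$\hbar$ corrected: the expression in the arXiv version does not vanish at $t=0$, as it must for
dimensional reasons. As a check, our formula gives the known connected values
$\langle\tau_1\tau_1\rangle=\frac12$ and $\langle\tau_2\rangle=\frac14$ in genus $0$ and degree $2$.

\end{document}
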